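\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Huff}{\mathsf{Huff}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\title{The Optimal Gap Between Language Modeling\\ and Monotone Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazor, Morgan and Pass recently showed that next-token predictors and monotone (order-preserving) compressors can be converted into one another, losing two bits on the way from prediction to compression. We determine how much of this loss is necessary.

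Our main result is that, for every efficient model $\M$ and every constant $\eps>0$, the two bits can be replaced by $\rho(\M)+\eps$. Here $\rho(\M)\in[0,2]$ is the best gap that \emph{computationally unbounded} monotone compressors can guarantee for $\M$. Moreover, a sufficiently accurate model yields an efficient code within $\eps$ of the optimal (Hu--Tucker) code of the source.

We next find the optimal gap explicitly, to inverse-polynomial precision, in terms of the largest probability $p$ of the source. It is $1+r(p)<1.087+p$, where $r(p)$ is the worst-case redundancy of Huffman codes. Without monotonicity it is $r(p)$.

Consequently, a $k$-incompressible distribution has next-bit pseudoentropy at least $k-r(p)\ge k-1$. This is tight, and improves the bound $k-2$ of Haitner, Mazor and Silbak.
\end{abstract}

\section{Introduction}

A language model is judged by its cross-entropy, and a compressor by its expected output length. Both are measured in bits, and the belief that they measure the same ability has a long history (see \cite{deletang,GNO}).

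Mazor, Morgan and Pass \cite{MMP} made this belief a theorem. Call a model or a compressor \emph{$\delta$-optimal} for a source $D$ if its cross-entropy or expected length is at most $H(D)+\delta$. They proved that an efficient $\delta$-optimal \emph{monotone} compressor gives an efficient $\delta$-optimal model, and that an efficient $\delta$-optimal model gives an efficient $(\delta+2)$-optimal monotone compressor.

The two bits come from arithmetic coding \cite{GM}, and they cannot be saved for every source: a monotone code for the probabilities $(\xi,1-2\xi,\xi)$ spends two bits on the middle symbol. But that source is nearly deterministic, and for most sources much better monotone codes exist. The known constructions of these codes \cite{HT,BDV} read the whole list of probabilities, which for a language model is exponentially long. This leaves the following question.

\begin{center}
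\emph{Can an efficient compressor, given a model, achieve the gap that an unbounded one achieves?}
\end{center}

We show that it can, up to an arbitrarily small constant.

\subsection{Our Results}

As in \cite{MMP}, ``efficient'' means non-uniform polynomial time. Let $\Opt(D)$ be the least expected length of a monotone prefix-free code for $D$, with no limit on computation. For a model $\M$ with output distribution $D_\M$, put
\[
\rho(\M)=\max_D\;\{\Opt(D)-H(D,D_\M)\},
\]
where $H(\cdot,\cdot)$ is cross-entropy. By definition, no transformation from $\M$ to monotone codes can guarantee a gap below $\rho(\M)$, even if it is inefficient and knows $D$. The value is $0$ for the uniform model on $\{0,1\}^m$ and is never more than $2$.

\paragraph{The optimal gap for every model.} Our main theorem matches this lower bound.

\begin{theorem}[Theorems \ref{thm:rho} and \ref{thm:accurate}, informal]\label{thm:main}
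Fix a constant $\eps>0$, and let $\M$ be an efficient $\delta$-optimal model for $D$.
\begin{itemize}
\item For every $\delta$, there is an efficient monotone compressor that is $(\delta+\rho(\M)+\eps)$-optimal for $D$.
\item If $\delta$ is below a positive constant depending only on $\eps$, there is an efficient monotone compressor with expected length at most $\Opt(D)+\eps$.
\end{itemize}
\end{theorem}

The degree of the running time depends on $\eps$ and is very large. We do not know whether Theorem \ref{thm:main} holds with $\eps=1/\poly(n)$.

\paragraph{An explicit gap.} The next result does reach that precision, and it has a short, independent proof. Let $r(p)$ be the supremum of the Huffman redundancy over sources whose probabilities are all at most $p$. Gallager \cite{Gal} showed that $r(p)\le\sigma+p$, where $\sigma=1-\log e+\log\log e\approx0.0861$.

\begin{theorem}[Theorems \ref{thm:explicit} and \ref{thm:tight}, informal]\label{thm:second}
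Suppose that $D(x)\le p$ for all $x$ and that $D$ has an efficient $\delta$-optimal model. For every $\eps\ge1/\poly(n)$ there is an efficient monotone compressor that is $(\delta+1+r(p)+\eps)$-optimal for $D$. Without monotonicity, the bound is $\delta+r(p)+\eps$. For no $p$ can either $1+r(p)$ or $r(p)$ be lowered.
\end{theorem}

So when no single text is likely, the right gap is $1.086\ldots$ rather than $2$.

\paragraph{Pseudoentropy and incompressibility.} Haitner, Mazor and Silbak \cite{HMS} showed that $k$-incompressibility implies next-bit pseudoentropy $k-2$, and \cite{MMP} gave the same bound for monotone incompressibility. We obtain the optimal losses.

\begin{corollary}[Corollary \ref{cor:pe}, informal]
A $k$-incompressible distribution with largest probability $p$ has next-bit pseudoentropy at least $k-r(p)$. If it is only monotonically $k$-incompressible, the bound is $k-1-r(p)$. Both bounds are tight.
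\end{corollary}

\subsection{Technical Overview}

\paragraph{Choosing the lengths first.} Reweighting an efficient model by a polynomially bounded efficient function gives, up to a small error, another efficient model. We can therefore choose good codeword lengths $\ell(x)$ first, turn $2^{-\ell}$ into a model, and apply arithmetic coding to that model. No rounding is then needed, so only one bit is lost. The lengths come from the Huffman code of a flattened version of $D$, which has a short description. This proves Theorem \ref{thm:second}.

\paragraph{Approaching the optimal monotone code.} A monotone code is an ordered packing of dyadic intervals into $[0,1)$. We cut the domain into pieces, in each of which one string holds a small constant fraction of the weight. We place these strings and recurse. After constantly many rounds almost all the weight is placed, so nested sampling can find good decisions in polynomial time.

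The difficulty is alignment. There are exponentially many pieces, so we can control the \emph{length} of a piece's interval but not its \emph{position}. Restoring alignment by wasting space would cost a constant number of bits for each string placed, which is the loss we want to avoid. Instead we keep a thin layer of free space everywhere. Aligning a string moves some free space from one side of it to the other, and under a smooth convex potential the two first-order effects cancel. This shows that a near-optimal code survives even when an adversary chooses the positions.

\paragraph{From one source to all sources.} The construction above is good on average over the model's own distribution. We run it on a constant number of reweightings of the model, chosen by multiplicative weights. The average length of the resulting codes is then good on \emph{every} string.

\paragraph{Comparison with earlier work.} The information-theoretic content of Theorem \ref{thm:second} is classical: an optimal monotone code costs at most one bit more than a Huffman code (see \cite{Yeung,BDV}), and alternating orders are the costliest \cite{KS}. Our contribution there is to attain the bound efficiently, from an imperfect model, on an exponentially large domain. The best earlier overhead that we know of in this setting is two bits \cite{TVZ,HMS,MMP}. Unlike arithmetic coding, our compressors use advice beyond the model itself.

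Several tools are borrowed. The reweighting lemma is a form of the counting-to-sampling reduction of \cite{JVV}, and language models are reweighted by distinguishers in \cite{AGK,CV}. Random cuts are used as in \cite{Arora}, nested sampling as in \cite{KMN}, and multiplicative weights as in \cite{FS}.

\section{Definitions}

Logarithms are base $2$, and $z_+=\max\{z,0\}$. The domain is $X=\Sigma^m$ in lexicographic order, where $|\Sigma|\ge2$ and $m\ge1$ are polynomially bounded in a parameter $n$ that we usually suppress. We write $H(D,w)=\E_{x\leftarrow D}[-\log w(x)]=H(D)+KL(D\|w)$.

\subsection{Autoregressive Models}

A distribution $w$ on $X$ is \emph{efficient} if it has full support and its cumulative distribution function (CDF) is rational and efficiently computable. Then $w(x)\ge2^{-S}$ for some polynomial $S$.

A model has efficiently computable next-token probabilities exactly when its CDF is efficiently computable \cite[Claim 2.13]{MMP}. We assume that models have full support; mixing in the uniform distribution achieves this at an exponentially small cost in $\delta$. We thus identify a model with an efficient distribution $w$, which is $\delta$-optimal for $D$ if $KL(D\|w)\le\delta$.

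A \emph{run} is a nonempty set of consecutive strings. For a run $R$, let $w(R)$ be its total weight and let $\tp(R)=\max_{x\in R}w(x)$.

\subsection{Compression}

A \emph{code} $C$ is a prefix-free binary encoding of all of $X$, with lengths $\ell_C(x)$. (The definition in \cite{MMP} is slightly more permissive outside the support of $D$. Our codes satisfy it, and our lower bounds hold with full-support sources, where the definitions agree.) A code is \emph{monotone} if it preserves order, and \emph{efficient} if encoding and decoding are efficient. Monotone codes can be decoded by binary search. We write $\Opt(D)$ and $\Huff(D)$ for the least expected length of a monotone code and of any code.

A \emph{dyadic interval} has the form $[j2^{-k},(j+1)2^{-k})$ with $j,k\in\mathbb Z$. An \emph{arrangement} of a run $R$ in an interval $I$ is a family of disjoint dyadic intervals $J_x\subseteq I$, for $x\in R$, that appear in the order of the strings. Its \emph{cost} is $\sum_{x\in R}w(x)\log(w(x)/|J_x|)$. Monotone codes are the arrangements of $X$ in $[0,1)$, and their cost is $\E_w[\ell_C]-H(w)$.

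\begin{fact}[\cite{GM}]\label{fact:gm}
Let $\base(R,I)=w(R)\log(w(R)/|I|)$. Every arrangement of $R$ in $I$ costs at least $\base(R,I)$. There is an arrangement, the \emph{arithmetic} one, with $|J_x|\ge|I|w(x)/(4w(R))$. It costs at most $\base(R,I)+2w(R)$.
\end{fact}
\begin{proof}
The first claim is the log-sum inequality. For the second, divide $I$ in proportion to $w$, and note that an interval of length at least $2^{-k}$ contains a dyadic interval of length $2^{-k-1}$.
\end{proof}

In particular $\Opt(D)\le H(D)+2$ for every $D$ (by continuity if $D$ has zeros), and so $0\le\rho(w)\le2$. Formally, $r(p)$ is the supremum of $\Huff(P)-H(P)$ over finite distributions $P$ that have at least two points and have all probabilities in $(0,p]$.

\begin{fact}[\cite{Gal}]\label{fact:gal}
For all $p\in(0,1]$ we have $\sigma\le r(p)\le\min\{1,\sigma+p\}$.
\end{fact}
The lower bound is approached by uniform distributions on about $2^k\ln2$ points.

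\begin{lemma}\label{lem:tail}
If $\sum_x2^{-\ell(x)}\le1$ and $c\ge3$, then
$\E_{x\leftarrow D}\big[(-\ell(x)-\log w(x)-c)_+\big]\le2^{-c/2}+KL(D\|w)$.
\end{lemma}
\begin{proof}
The integrand is at most $(\log(2^{-\ell}/D)-c/2)_++(\log(D/w)-c/2)_+$. Since $\log z\le z$, the first term has mean at most $2^{-c/2}$. Since $c/2\ge\log e$, we have $t(\log t-c/2)_+\le t\log t-(t-1)\log e$. Put $t=D(x)/w(x)$ and average over $w$; this bounds the mean of the second term by $KL(D\|w)$.
\end{proof}

\subsection{Estimation and Reweighting}

In the next two statements $w$ is efficient. The run, the interval and the function may all depend on an additional input of polynomial length. Real-valued functions need only be computable to polynomially many bits.

\begin{fact}\label{fact:est}
The mean of an efficient, polynomially bounded function under $w$ conditioned on a run can be computed efficiently and deterministically to within any $1/\poly(n)$.
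\end{fact}
\begin{proof}
Sample from the run by inverting the CDF. By Hoeffding's inequality, polynomially many samples make the failure probability small enough for a union bound over all inputs. Store good random bits as advice.
\end{proof}

\begin{lemma}[Reweighting]\label{lem:tilt}
Let $R$ be a run and $I$ an interval with rational endpoints. Let $\psi:R\to[1/\poly(n),\poly(n)]$ be efficient, and let $\xi\ge1/\poly(n)$. Then $I$ can be partitioned into consecutive intervals $(I_x)_{x\in R}$, with efficiently computable rational endpoints, such that
\[
|I_x|\ge(1-\xi)\,|I|\,\frac{w(x)\psi(x)}{\sum_{y\in R}w(y)\psi(y)}.
\]
\end{lemma}
\begin{proof}
Halve $R$ repeatedly by cardinality, giving a tree of depth at most $L=\lceil\log|X|\rceil$. At each node, use Fact \ref{fact:est} to estimate $\sum w\psi$ over each child within a factor $1\pm\xi/(2L)$. Divide the node's interval in proportion to the estimates. Each step gives each child at least $1-\xi/L$ times its true share. Computing $I_x$ involves only the path to $x$.
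\end{proof}

\section{The Gap in Terms of the Largest Probability}

\subsection{From Lengths to Codes}

We begin with an efficient version of Kraft's inequality.

\begin{lemma}\label{lem:kraft}
Let $w$ and $\ell:X\to\mathbb N$ be efficient. Suppose that $|\ell(x)+\log w(x)|=O(\log n)$ and that $\sum_x2^{-\ell(x)}\le1-\xi$ for some $\xi\ge1/\poly(n)$. Then there is an efficient monotone code with lengths $\ell+1$, and an efficient code with lengths $\ell$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:tilt} with $\psi=2^{-\ell}/w$, $I=[0,1-\xi/2)$ and accuracy $\xi/2$. This gives $|I_x|\ge2^{-\ell(x)}$. The leftmost dyadic interval of length $2^{-\ell(x)-1}$ in each $I_x$ defines the monotone code.

For the second code, let $L$ be a polynomial bound on $\ell$, and let $K$ be the least power of two with $K\ge2L/\xi$. For each $k\le L$ and each multiple $t\in[0,1)$ of $K2^{-k}$, let the \emph{bundle} $(t,k)$ consist of the strings $x$ with $\ell(x)=k$ whose $I_x$ starts in the window $[t,t+K2^{-k})$. Each such $I_x$ contains one of the points $t+j2^{-k}$, $0\le j\le K$, so a bundle can be listed by $K+1$ binary searches.

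Lay out the bundles in lexicographic order of $(t,k)$. If $2^k\le K$, give the bundle space exactly $2^{-k}$ per member. These bundles come first, in increasing order of $k$, so they are aligned. Give every other bundle space $2^{-k}+\sum|I_x|$, summed over its members. This holds one aligned interval of length $2^{-k}$ per member. The total space is at most $1-\xi/2+L/K\le1$.

It remains to compute where bundle $(t,k)$ starts. The earlier bundles contain all strings whose $I_x$ starts before $t$, and the total length of these $I_x$ is one of the computable endpoints. Every other member of an earlier bundle lies in one of the at most $L$ bundles whose window contains $t$. We can list those bundles and the ones with $2^k\le K$, and we can count the padding terms directly. So encoding is efficient, and decoding is a binary search over bundles.
\end{proof}

\subsection{The Upper Bound}

\begin{theorem}\label{thm:explicit}
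Let $w$ be efficient, let $D$ be any distribution with $\max_xD(x)\le p$, and let $\eps\ge1/\poly(n)$. There are an efficient monotone code $C$ and an efficient code $C'$ with
\[
\E_D[\ell_C]\le H(D,w)+1+r(p)+\eps,\qquad \E_D[\ell_{C'}]\le H(D,w)+r(p)+\eps.
\]
\end{theorem}
\begin{proof}
Let $\xi\ge1/\poly(n)$ be a small power of two. Split $X$ into the polynomially many buckets $X_j=\{x:(1+\xi)^{-j-1}<w(x)\le(1+\xi)^{-j}\}$. Let $D'$ be uniform within each bucket, with $D'(X_j)=D(X_j)$. Then $\max D'\le p$ and $H(D',w)\le H(D,w)+2\xi$.

Take a Huffman code for $(1-\xi)D'$ together with one new symbol of probability $\xi$. Let $\ell_0$ be its lengths on $X$, with $\ell_0=\infty$ off the support of $D'$. Fact \ref{fact:gal} gives $r(\max\{p,\xi\})\le r(p)+\xi$, and hence
\[
\E_{D'}[\ell_0]\le H(D')+r(p)+O(\xi\log(1/\xi)).
\]
In an optimal tree no node is heavier than a node of smaller depth, since otherwise we could exchange them. This has two consequences.
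\begin{itemize}
\item Weights at least double every two steps toward the root. So the new symbol has depth at most $2\log(1/\xi)+1$, and $\sum_x2^{-\ell_0(x)}\le1-\xi^2/2$.
\item Equally likely leaves differ in depth by at most one, because the parent of the deeper leaf is heavier than the other leaf. So $\ell_0$ takes at most two values on each bucket.
\end{itemize}

Let $a_j=\lfloor\min_{x\in X_j}\log(1/w(x))\rfloor$, so that $0\le\log(1/w(x))-a_j\le2$ on $X_j$. Let $c=2\log(1/\xi)+4$. On $X_j$, let $\ell_1(x)$ be the point of $[a_j-c,a_j+c]$ nearest to $\ell_0(x)$. Then $2^{-\ell_1}\le2^{-\ell_0}+2^{2-c}w$, so $\sum_x2^{-\ell_1(x)}\le1-\xi^2/4$. Also $\ell_1\le\ell_0+(-\ell_0-\log w-c)_+$, so Lemma \ref{lem:tail} gives
\[
\E_{D'}[\ell_1]\le\E_{D'}[\ell_0]+\xi+KL(D'\|w)\le H(D,w)+r(p)+O(\xi\log(1/\xi)).
\]

Finally, permute the values of $\ell_1$ within each bucket so that the smaller value occupies a cyclic interval of the bucket. Under a uniformly random rotation, the expected length of each string is the bucket average. So some choice of rotations gives lengths $\ell$ with $\E_D[\ell]\le\E_{D'}[\ell_1]$ and the same Kraft sum. The function $\ell$ is described by two lengths and two endpoints per bucket, so it is efficient. Take $\xi$ small enough and apply Lemma \ref{lem:kraft}.
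\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:tight}
Fix $p\in(0,1]$ and $\eps>0$. For all large $m$ there is an efficient distribution $D$ on $\{0,1\}^m$ with $\max_xD(x)\le p$ such that
\[
\Huff(D)\ge H(D)+r(p)-\eps\quad\text{and}\quad\Opt(D)\ge H(D)+1+r(p)-\eps.
\]
\end{theorem}
\begin{proof}
Choose rational probabilities $p\ge p_1\ge\dots\ge p_N>0$ forming a distribution $P$ with $\Huff(P)-H(P)\ge r(p)-\eps/2$. Pick strings $z_1\prec y_1\prec z_2\prec\dots\prec z_N\prec y_N$, and put mass $p_i$ on $y_i$.

Take the tree of any monotone code, keep only these $2N$ leaves, and contract unary nodes. Now delete the leaves $z_i$ one at a time. Deleting $z_i$ lifts its sibling subtree by one level. That subtree contains $y_{i-1}$ or $y_i$, so the expected length under $P$ falls by at least $p_i$. The final tree is a code for $P$. Hence the original code has expected length at least $\Huff(P)+1$ under $P$.

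Let $D$ be $P$ mixed with the uniform distribution at weight $2^{-m}$. For large $m$ it satisfies all the claims.
\end{proof}

Here $D$ is its own $0$-optimal model. Reversing the order of the two tokens does not help a compressor, since complementing the code bits undoes the reversal.

\section{Models Give Near-Optimal Monotone Codes}

This section proves the result on which Theorem \ref{thm:main} rests.

\begin{theorem}\label{thm:ptas}
For every constant $\eps>0$ there is a constant $B$ such that every efficient distribution $w$ has an efficient monotone code $C$ with
\[
\E_w[\ell_C]\le\Opt(w)+\eps\qquad\text{and}\qquad\ell_C(x)\le\log(1/w(x))+B\ \text{ for all }x.
\]
\end{theorem}

We define a game, show that its value is nearly optimal, and then show how to play it efficiently. It suffices to get error $O(\eps)$ when $\eps$ is a small power of two. Throughout this section $O(\cdot)$ hides absolute constants. Put
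\begin{gather*}
A=2^{1/\eps},\qquad\Lambda=8/\eps,\qquad\Gamma=\{2^{-i}\eps/A:1\le i\le A/\eps^2\},\qquad\eta=(\eps^3\min\Gamma/A)^2,\\
K=\eta^{-1/2},\qquad d=\lceil\eta^{-1}\ln(1/\eps)\rceil,\qquad\kappa=\eta\,2^{-1/(\eps\eta)}.
\end{gather*}
Then $\kappa d\le\eps/A$, and every $\gamma\in\Gamma$ satisfies $20\kappa\le\gamma$ and $32\eta/\eps\le\gamma\le1/(4A)$.

\subsection{The Decomposition and the Game}

Call a run $R$ \emph{rigid} if $\tp(R)\ge\eta\,w(R)$, and \emph{fluid} otherwise. We build a tree of runs with root $X$.
\begin{itemize}
\item The \emph{pivot} of a rigid run is its leftmost heaviest string. The children are the runs, if any, on the two sides of the pivot.
\item A fluid run $R$ at depth $i$ is \emph{cut} into two children, just after the string at quantile $\omega_i$ of $w$ conditioned on $R$. The numbers $\omega_i\in[1/3,2/3)$ are fixed below. Each child has weight between $w(R)/4$ and $3w(R)/4$.
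\end{itemize}
The \emph{level} of a run is the number of its rigid proper ancestors. We end the tree at level $d$, so its depth is polynomial. The runs at which level $d$ is reached have total weight at most $(1-\eta)^d\le\eps$.

The \emph{pieces} of a fluid run are its nearest rigid descendants. They partition the run, and each piece $P$ has $\tp(P)<4\eta\,w(P)$ because its parent is fluid. We can test rigidity and find the pivot by probing $O(1/\eta)$ quantiles, so we can efficiently follow the path to any string.

An end of a run is \emph{soft} if it was created by a cut, and \emph{hard} if it was created by a pivot or is an end of $X$. A string $x$ is \emph{exposed} if some run containing $x$ is cut at a place separated from $x$ by weight less than $Kw(x)$.

\begin{lemma}\label{lem:exposed}
The $\omega_i$ can be chosen so that the exposed strings have total weight $O(\sqrt\eta)$.
\end{lemma}
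\begin{proof}
Choose them independently and uniformly. Given that $R$ is cut, the cut follows $y$ with probability at most $3w(y)/w(R)$. If this cut exposes $x$, the weight strictly between $x$ and $y$ is less than $Kw(x)$. Charge the pair $(x,y)$ to its heavier member $z$. The possible partners of $z$ have total weight at most $(2K+3)w(z)$. So this cut exposes expected weight $O(K)\sum_{z\in R}w(z)^2/w(R)$.

The fluid runs containing $z$ have geometrically decreasing weights, all greater than $w(z)/\eta$. So the sum of $1/w(R)$ over them is at most $4\eta/w(z)$. The expected total is therefore $O(K\eta)=O(\sqrt\eta)$.
\end{proof}

Fix such $\omega_i$ as advice. They are only compared with rationals of polynomial length, so polynomially many bits suffice.

\paragraph{The game.} Let $h(R)$ be the largest power of two that is at most $\kappa w(R)$, and let $\hat h(R)$ be the least power of two that is at least $2\Lambda w(R)$. A \emph{position} is a pair $(R,I)$, where $R$ is a run of the tree and $I$ is a nonempty interval whose endpoints are multiples of $h(R)$. The player has the following moves.
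\begin{itemize}
\item \emph{Stop} and pay $\base(R,I)+2w(R)$. This is always allowed. It is forced if $R$ has level $d$ or $|I|>\Lambda w(R)$.
\item If $R$ is rigid with pivot $x$, \emph{place} $x$. Choose a dyadic $J\subseteq I$ with $|J|\ge h(R)$ and pay $w(x)\log(w(x)/|J|)$. Each child continues with the part of $I$ on its side of $J$, which must be nonempty.
\item If $R$ is fluid, \emph{allocate}. For each piece $P$ choose $\theta_P\in\Theta=\{\kappa,2\kappa,\dots,2\Lambda\}$, subject to
\[
\textstyle\sum_P\theta_Pw(P)\le|I|-3\kappa w(R).
\]
Piece $P$ continues with an interval of length $s_P$, which is $\theta_Pw(P)$ rounded down to a multiple of $h(P)$. The first piece's interval starts where $I$ starts, and the last piece's interval ends where $I$ ends. For every other piece, an \emph{adversary} chooses the left endpoint among the multiples of $h(P)$ in $[0,\hat h(P))$. These intervals need not be disjoint or lie in $I$.
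\end{itemize}
Payments are added over all branches. Let $V(R,I)$ be the least total payment that the player can guarantee.

\subsection{The Value of the Game}

\begin{lemma}\label{lem:value}
$V(X,[0,1))\le\Opt(w)-H(w)+O(\eps)$.
\end{lemma}
\begin{proof}
Let $g(x)$ be the power of two in $[w(x)/\eps,2w(x)/\eps)$, and let $g(R)=\max_{x\in R}g(x)$. The player will carry a \emph{plan} for each position $(R,I)$. A plan is an interval $I^*=[a,b)$ and an arrangement $(J_x)$ of $R$ in $I^*$ with $|J_x|\le g(x)$. Writing $I=[a+\alpha,b+\beta)$, we require:
\begin{enumerate}
\item[(P1)] $\alpha\le\beta$.
\item[(P2)] If the left end of $R$ is hard, $\alpha$ is a multiple of $g(R)$. The same holds for the right end and $\beta$.
\item[(P3)] If $R$ is rigid, $[\alpha,\beta]$ contains a multiple of $g(R)$.
\end{enumerate}
Translating intervals of the plan by multiples of $g(R)$ keeps them dyadic. The \emph{slack} of the plan is $\tau=(\beta-\alpha)/w(R)$. Its \emph{potential} is $w(R)\phi(\tau)$, where
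\[
\phi(\tau)=(\gamma-\tau)_+^2/\gamma
\]
and $\gamma\in\Gamma$ is chosen below. On $[0,\infty)$ the function $\phi$ is nonincreasing and $2$-Lipschitz, and $\phi(\tau+z)\le\phi(\tau)+\phi'(\tau)z+z^2/\gamma$.

The first plan is an optimal monotone code for $w$, with each $J_x$ longer than $g(x)$ shrunk to a dyadic subinterval of that length. Shrinking costs at most $\sum_xw(x)|J_x|/g(x)\le\eps$. Here $\alpha=\beta=0$, and the potential is $\gamma$.

\paragraph{Stopping.} Call the plan \emph{crowded} if $\sum_{x\in R}w(x)(\log(w(x)/|J_x|))_+>w(R)/\eps$. The player stops when forced or when the plan is crowded. If $|I|>\Lambda w(R)$, the payment is at most $w(R)\log(\eps/2)$. This is at most the cost of the plan, using only $|J_x|\le g(x)$. At any other stop, (P1) and Fact \ref{fact:gm} show that the payment exceeds the cost of the plan by at most $2w(R)$.

\paragraph{Placing.} Let $x$ be the pivot and $g=g(x)=g(R)$. The plan is not crowded and $w(x)\ge\eta w(R)$, so $|J_x|\ge2^{-1/(\eps\eta)}w(x)\ge h(R)$. The player chooses a multiple $t$ of $g$ in $[\alpha,\beta]$ and places $x$ at $J_x+t$. The children inherit the parts of the plan on the two sides of $J_x$, with offsets $(\alpha,t)$ and $(t,\beta)$. Conditions (P1)--(P3) are preserved.

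Let $u$ and $v$ be the weights of the left and right children, with $0$ for a missing child. If both are missing, any $t$ will do and the potential drops to zero. Otherwise put $\mu=\min\{u,v\}$ and $\tau'=(\beta-\alpha)/(u+v)\ge\tau$. The \emph{near end} is the end of $R$ on the side of weight $\mu$, taken to be the left end in case of a tie. There are two choices of $t$.

First, $t$ can be the multiple of $g$ in $[\alpha,\beta]$ closest to $\alpha+\tau'u$. Then $t=\alpha+\tau'u+e$ with $|e|\le g$, and the new potential is
\[
u\,\phi(\tau'+e/u)+v\,\phi(\tau'-e/v),
\]
where the term of a missing child is omitted. The increase in potential is at most $2g$. If $\mu>0$, the first-order terms cancel, so the increase is also at most $2g^2/(\gamma\mu)$.

Second, if the near end is hard, (P2) allows $t$ to be the offset ($\alpha$ or $\beta$) of that end. The near child then has slack $0$ and the other child has slack at least $\tau'$. The increase is at most $\gamma\mu$.

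The player takes the better available choice. We sum the increases over all pivots, in three groups.
\begin{itemize}
\item \emph{Hard near end.} The increase is at most $2g\min\{z,1/z\}$, where $z=\gamma\mu/g$. The quantities $\mu$ and $g$, and the hardness of the end, depend only on the tree. Summing over $\gamma\in\Gamma$ gives at most $8g\le16w(x)/\eps$. So we can fix $\gamma\in\Gamma$ for which the total over these pivots is at most $16/(\eps|\Gamma|)=16\eps/A$.
\item \emph{Soft near end, $x$ not exposed.} Then $\mu\ge Kw(x)$, and the total is at most $8/(\eps^2\gamma K)\le8\eps/A$.
\item \emph{Soft near end, $x$ exposed.} By Lemma \ref{lem:exposed} the total is $O(\sqrt\eta/\eps)=O(\eps/A)$.
\end{itemize}

\paragraph{Allocating.} Let $R$ be fluid and $g=g(R)$, so that $2g<4\eta w(R)/\eps\le\gamma w(R)$. If $\tau<\gamma/2$, the player first \emph{refills} the slack, as follows.

The plan is not crowded, so the log-sum inequality gives $\sum_{x\in R}|J_x|\ge w(R)/A$. Split $R$ greedily into runs of weight between $4A\gamma w(R)$ and $12A\gamma w(R)$. One of them, $R'$, has $\sum_{x\in R'}|J_x|\ge w(R')/A\ge4\gamma w(R)$. Let $[c,c')$ be the convex hull of its intervals. Apply to these intervals the map $y\mapsto y/2+t$, where $t$ is the least multiple of $g$ with $c/2+t\ge c$. They now lie in $[c,\,c+g+(c'-c)/2)$.

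Let $\Delta$ be the largest multiple of $g$ that is at most $(c'-c)/2-g$. Then $\Delta\ge2\gamma w(R)-2g\ge\gamma w(R)$. Move $b$, and all intervals to the right of those of $R'$, left by $\Delta$. The result is a plan in which $\beta$ has grown by $\Delta$, so its potential is zero. Its cost has grown by $w(R')\le12A\gamma w(R)$. The old potential was at least $\gamma w(R)/4$, so a refill costs at most $48A$ times the potential it removes.

Now $\tau\ge\gamma/2$. Divide $I^*$ into consecutive intervals $I^*_P$, each containing the planned intervals of the piece $P$. Let $\theta_P$ be the largest element of $\Theta$ with
\[
\theta_Pw(P)\le|I^*_P|+(\tau-3\kappa)w(P).
\]
It exists because $\tau\ge4\kappa$, and summing over $P$ shows that the move is legal. If $\theta_P=2\Lambda$, then $s_P>\Lambda w(P)$, so $P$ stops at once and pays no more than its planned cost. Otherwise $P$ inherits a plan with slack at least $\tau-5\kappa\ge\gamma/4$, wherever the adversary puts it. This gives (P1). It gives (P3) because $g(P)<8\eta w(P)/\eps\le\gamma w(P)/4$. Only the outer ends of the first and last pieces can be hard, and their offsets are unchanged, so (P2) holds.

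Apart from the refill, the potential grows by at most $10\kappa w(R)$. The runs allocated at any one level are disjoint, so these increases total at most $10\kappa d\le10\eps/A$.

\paragraph{The total.} Fix the adversary's strategy. The initial potential and all the increases add up to $O(\eps/A)$, so all refills together cost $O(\eps)$. For each string $x$, let $J_x$ be its planned interval at the moment it is placed or its run stops. Then
\[
\sum_xw(x)\log(w(x)/|J_x|)\le\Opt(w)-H(w)+O(\eps)\le3.
\]
Planned lengths never grow, so $\sum_x|J_x|\le1$. The negative terms of the displayed sum therefore add up to at least $-1$, and the positive terms to at most $4$. Hence the runs stopped for being crowded have total weight at most $4\eps$. The runs stopped at level $d$ have total weight at most $\eps$. So the player pays at most the displayed sum plus $10\eps$.
\end{proof}

\subsection{Playing the Game Efficiently}

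\begin{lemma}\label{lem:play}
Let $B=\log(24\Lambda/\kappa^2)$. For every position $(R,I)$ reachable in the game there is an arrangement $\Code(R,I)$ of $R$ in $I$ whose cost is at most $V(R,I)+14\kappa d\,w(R)$ and which has $|J_x|\ge2^{-B}w(x)$ for all $x$. The interval $J_x$ is efficiently computable from $(R,I,x)$.
\end{lemma}
\begin{proof}
At most $2d$ placements and allocations occur along any branch. We use induction on the number remaining, and show that each adds at most $7\kappa w(R)$ to the error.

At each position we define a constant number of candidate arrangements, one of which is the arithmetic arrangement. At a forced stop it is the only candidate. We estimate the cost of each candidate to within $\kappa w(R)$ by Fact \ref{fact:est}, and let $\Code(R,I)$ be the best. This loses at most $2\kappa w(R)$. The arithmetic candidate handles the case in which stopping is optimal, and it has $|J_x|\ge\kappa w(x)/8$ because $|I|\ge h(R)$.

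If $R$ is rigid, there are $O(\Lambda/\kappa)$ legal placements. Each gives a candidate, completed by applying $\Code$ to the children. One of them follows the optimal move, and in all of them the pivot's interval has length at least $\kappa w(R)/2$.

Now let $R$ be fluid. For a piece $P$ and $\theta\in\Theta$, consider the constantly many intervals that the game can give $P$ when $\theta_P=\theta$. Use Fact \ref{fact:est} to compute a multiple $c_P(\theta)$ of $\kappa$ within $2\kappa$ of the largest cost of $\Code(P,\cdot)$ on these intervals, divided by $w(P)$. These normalized costs lie in $[-\log(2\Lambda),B]$, so there are only constantly many possible functions $c_P$.

Let $\nu>0$ be a constant that is small in terms of $\eps$. The \emph{class} of $P$ consists of:
\begin{itemize}
\item the function $c_P$;
\item the weight of the strings of $R$ before $P$, rounded down to a multiple of $\nu w(R)$;
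\item whether $w(P)>\nu w(R)$.
\end{itemize}
There are constantly many classes. Each is a single piece or has total weight at most $2\nu w(R)$. A \emph{policy} assigns an element of $\Theta$ to each class, and so a value $\theta_P$ to each piece.

Each policy gives a candidate. Apply Lemma \ref{lem:tilt} to $(R,I)$ with accuracy $\kappa/\Lambda$ and with $\psi=\theta_P+\kappa$ on $P$. Let $I_P$ be the union of the $I_x$ over $x\in P$. Suppose that $|I_P|\ge s_P+h(P)$. If $P$ is first or last, then $I_P$ contains the interval that the game gives $P$, and we use $\Code$ on it. For any other $P$, the interval $I_P$ contains a translate of one of the adversary's options by a multiple of $\hat h(P)$. We apply $\Code$ to that option and translate the result, which keeps its intervals dyadic. If instead $|I_P|<s_P+h(P)$, we use the arithmetic arrangement in $I_P$. Since $|I_P|\ge\kappa^2w(P)/(6\Lambda)$ always holds, the bound $|J_x|\ge2^{-B}w(x)$ is preserved.

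Some policy is good. Let $(\theta^*_P)$ be an optimal allocation. Independently for each class, draw a member $P$ with probability proportional to $w(P)$, and assign $\theta^*_P$ to the whole class. The two sums
\[
\textstyle\sum_Pw(P)\,c_P(\theta_P)\qquad\text{and}\qquad\sum_Pw(P)\,\theta_P
\]
have expectations equal to their values at $\theta^*$. Single-piece classes contribute no variance, so each variance is at most $\nu w(R)^2$ times a constant independent of $\nu$. By Chebyshev's inequality, for small $\nu$ some policy has both sums within $\kappa w(R)$ of their values at $\theta^*$. For this policy,
\[
\textstyle\sum_P(\theta_P+\kappa)w(P)\le|I|-\kappa w(R)\le(1-\kappa/\Lambda)|I|.
\]
Hence $|I_P|\ge(\theta_P+\kappa)w(P)\ge s_P+h(P)$ for every $P$. The cost of its candidate exceeds the value of $\theta^*$ by at most the inductive error plus $5\kappa w(R)$.

Each stage of the induction makes polynomially many calls to the later stages, and uses its own advice, fixed after theirs. Positions have descriptions of polynomial length, and the number of stages is constant. So the running time is polynomial.
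\end{proof}

Lemmas \ref{lem:value} and \ref{lem:play}, applied to $(X,[0,1))$, prove Theorem \ref{thm:ptas}.

\section{The Optimal Gap for Every Model}

For a code $C$ put $f_C=\ell_C+\log w$, so that $\E_D[f_C]=\E_D[\ell_C]-H(D,w)$. Kraft's inequality gives $\E_w[f_C]\ge0$ and $\Pr_w[f_C\le-s]\le2^{-s}$.

\subsection{Arbitrary Models}

\begin{theorem}\label{thm:rho}
For every constant $\eps>0$ there is a constant $T$ such that every efficient distribution $w$ has efficient monotone codes $C_1,\dots,C_T$ with
\[
\frac1T\sum_{t=1}^T\ell_{C_t}(x)\le\log\frac1{w(x)}+\rho(w)+\eps\qquad\text{for all }x\in X.
\]
In particular, for every $D$, one of them has expected length at most $H(D)+KL(D\|w)+\rho(w)+\eps$.
\end{theorem}
\begin{proof}
We obtain error $8\eps$ for $\eps\le1/4$. Write $\rho=\rho(w)$, take a rational $\rho'\in[\rho,\rho+\eps]$ as advice, and let $B\ge0$ be given by Theorem \ref{thm:ptas}. We define positive functions $u_t$ on $X$, starting from $u_1=1$, and maintain
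\[
Z_t:=\E_w[u_t]\le1\qquad\text{and}\qquad u_t\le U:=3\cdot2^{B+2}.
\]
Let $Q_t=w\,(u_t+\eps)/(Z_t+\eps)$. Lemma \ref{lem:tilt} gives an efficient distribution $\tilde Q_t\ge(1-\xi)Q_t$, where $\xi=\eps/(S+3)$. Let $C_t$ be the code that Theorem \ref{thm:ptas} gives for $\tilde Q_t$. For a small constant $\lambda>0$, put
\[
f_t=f_{C_t},\qquad y_t=f_t-\rho'-6\eps,\qquad u_{t+1}=u_te^{\lambda y_t}.
\]

Since $\tilde Q_t\ge w\,(u_t+\eps)/4$, we have $f_t\le B+2-\log(u_t+\eps)$. Thus $y_t$ is bounded above by a constant depending only on $\eps$, and we take $\lambda$ small enough that $\lambda y_t\le1$. Moreover $y_t(x)\le0$ whenever $u_t(x)\ge2^{B+2}$. Hence $u_{t+1}\le U$.

By the definition of $\rho$,
\[
\E_{\tilde Q_t}[f_t]\le\Opt(\tilde Q_t)+\eps-H(\tilde Q_t,w)\le\rho+\eps.
\]
As $f_t\ge-S$, this implies $\E_{Q_t}[f_t]\le\rho+2\eps\le3$. Multiply by $Z_t+\eps$ and use $\E_w[f_t]\ge0$ to get $\E_w[u_tf_t]\le Z_t(\rho+2\eps)+3\eps$. Therefore $\E_w[u_ty_t]\le3\eps-4\eps Z_t$.

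The upper bound on $f_t$ and its exponential lower tail give $\E_w[y_t^2]\le W$ for a constant $W$ depending only on $\eps$. Take $\lambda\le\min\{1,\eps/(UW)\}$. Since $e^z\le1+z+z^2$ for $z\le1$,
\[
Z_{t+1}\le Z_t+\lambda(3\eps-4\eps Z_t)+\lambda^2UW\le(1-4\eps\lambda)Z_t+4\eps\lambda\le1.
\]
Both invariants are thus maintained. For every $x$ we get $\lambda\sum_{t\le T}y_t(x)=\ln u_{T+1}(x)\le\ln U$. With $T=\lceil\ln U/(\lambda\eps)\rceil$, the average of $f_t(x)$ is at most $\rho'+7\eps\le\rho+8\eps$. Each round increases the running time polynomially, and $T$ is constant, so all the codes are efficient.
\end{proof}

\subsection{Accurate Models}

\begin{theorem}\label{thm:accurate}
For every constant $\eps>0$ there is $\delta>0$ such that every efficient distribution $w$ has an efficient monotone code $C$ with $\E_D[\ell_C]\le\Opt(D)+\eps$ for all $D$ satisfying $KL(D\|w)\le\delta$.
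\end{theorem}
\begin{proof}
Again it suffices to get error $O(\eps)$ for small $\eps$. Let $C$ be given by Theorem \ref{thm:ptas}, and let $C^*$ be an optimal monotone code for $D$, with intervals $J_x$. We first modify $C^*$ so that its lengths are bounded in terms of $w$.

Let $N=2^{1+1/\eps}$. For a node $v$ of the code tree, viewed as a dyadic interval, let $w(v)$ be the weight of the strings below it. Call $v$ \emph{overloaded} if $w(v)>N|v|$. The root is not overloaded. Consider the maximal nodes that have an overloaded child. They are disjoint, they are not overloaded themselves, and their total length is at most $2/N$. Let $Y$ be the set of strings below them.

Inside each such node $v$, use the arithmetic arrangement for the weights $|J_x|+w(x)/N$, which sum to at most $2|v|$. This gives a monotone code $C'$ with $f_{C'}\le\log(8N)$ everywhere and $\ell_{C'}\le\ell_{C^*}+3\cdot\mathbf 1_Y$. By the log-sum inequality,
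\[
2\ge\Opt(D)-H(D)\ge D(Y)\log(N/2)-1.
\]
So $D(Y)\le3\eps$, and $\E_D[\ell_{C'}]\le\Opt(D)+9\eps$.

Let $c=\max\{B,\log(8N)\}$ and $\delta=(\eps/c)^2$. Let $f$ be $f_C$ or $f_{C'}$, so that $f\le c$. By Lemma \ref{lem:tail}, replacing $f$ by $\max\{f,-c\}$ changes its mean under $D$ or under $w$ by at most $2^{-c/2}+\delta$. By Pinsker's inequality, the two means of the truncated function differ by at most $2c\sqrt\delta$. Hence $|\E_D[f]-\E_w[f]|=O(\eps)$, and
\[
\E_D[f_C]\le\E_w[f_C]+O(\eps)\le\E_w[f_{C'}]+O(\eps)\le\E_D[f_{C'}]+O(\eps).
\]
Adding $H(D,w)$ to both sides completes the proof.
\end{proof}

\section{Next-Bit Pseudoentropy and Incompressibility}

Let $\{D_n\}$ be a family of distributions on $\{0,1\}^{m(n)}$. We use the following characterization, due to \cite{VZ,HMS} and stated as \cite[Corollary 5.2]{MMP}. The family has non-uniform next-bit pseudoentropy at least $h(n)$ if and only if, for every polynomial $q$ and every efficient model family $\{w_n\}$, we have $H(D_n,w_n)>h(n)-1/q(n)$ for all large $n$.

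Call the family \emph{$k$-incompressible} if every efficient code has expected length at least $k(n)$ for all large $n$. Call it \emph{monotonically $k$-incompressible} if this holds for every efficient monotone code.

\begin{corollary}\label{cor:pe}
Suppose that $\max_xD_n(x)\le p(n)$. If the family is $k$-incompressible, it has next-bit pseudoentropy at least $k(n)-r(p(n))$. If it is monotonically $k$-incompressible, it has next-bit pseudoentropy at least $k(n)-1-r(p(n))$. For every constant $p$, neither loss can be reduced by a positive constant.
\end{corollary}
\begin{proof}
If the first conclusion fails, some efficient model has $H(D_n,w_n)\le k(n)-r(p(n))-1/q(n)$ for infinitely many $n$. Theorem \ref{thm:explicit} with $\eps=1/(2q(n))$ then compresses $D_n$ below $k(n)$ for those $n$, a contradiction. The monotone case is the same.

For tightness, take the distributions of Theorem \ref{thm:tight}. They are $(H(D_n)+r(p)-\eps)$-incompressible and monotonically $(H(D_n)+1+r(p)-\eps)$-incompressible. They are also their own efficient models, so they do not have next-bit pseudoentropy $H(D_n)+\eps$.
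\end{proof}

\section*{Generative AI Use Disclosure}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
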